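\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\def\pa{\partial}
\def\l{\lambda}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\tb{\tilde b}
\def\tc{\tilde c}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf The General Soliton Solution of the ${\mathbf N=2}$ Super}\\
{\large\bf mKdV and Sinh-Gordon Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $n$-soliton solutions of the $N=2$ super mKdV and sinh-Gordon equations
are obtained for every $n$, with $2n$ independent Grassmann parameters, in
terms of Berezinian tau functions. Breathers and multiple poles are included.
Soliton collisions are shown to factorize into an explicit Yang--Baxter map,
which mixes the Grassmann parameters and shifts the phases by terms bilinear
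in them. We prove that every exponentially localized solution of either
equation is given by the same formula, with minimal data that are unique up
to a change of basis. No further parameters can therefore be added.
\end{abstract}

\vskip .6cm

The $N=2$ supersymmetric sine-Gordon model goes back to \cite{ku} and
\cite{ik}. The second paper also contains the $N=2$ super mKdV equations. In
\cite{hier} the two models appear as the flows $t_{-1}$ and $t_3$ of one
hierarchy built on affine $sl(2|2)$. Without fermions each model splits into
two independent copies of the bosonic equation, so there are two species of
solitons.

Aratyn, Gomes, Ymai and Zimerman \cite{agyz}, extending the KdV solutions of
\cite{gs}, found solutions of both models with a single Grassmann parameter.
They posed the problem of allowing several. A superposition formula for the
$N=2$ sine-Gordon model was later derived in \cite{gyz}, with an explicit
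two-soliton solution that carries two Grassmann parameters. Solitons with
Grassmann collective coordinates were constructed by dressing in \cite{hm},
for a class of theories containing this model. A Darboux transformation for
the related $N=2$ KdV equation was given in \cite{ml}. For $N=1$,
multi-solitons with unconstrained odd parameters are known \cite{lm,crg}. For
the two $N=2$ models we know of no general $n$-soliton formula, classical
collision law or classification of solitons.

In this paper we obtain all three, as statements (I), (II) and (III) below.
The starting point is a nonlocal change of variables which turns the two
models into equations for one $2\times2$ supermatrix. Several of the tools are
known. Solutions of scalar and matrix mKdV and sine-Gordon equations in terms
of a Sylvester equation are treated in \cite{mar,adm,dkm,cls}. We rederive
them by a uniqueness argument of the kind used in \cite{kr}, because the
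classification needs it. The link between matrix solitons and Yang--Baxter
maps is from \cite{gv}. We also use Jost solutions \cite{akns}, the idea of
confronting the analyticity of scattering data with their time dependence
\cite{zh}, and minimal realizations of rational functions \cite{kal}.

All fields take values in a complex Grassmann algebra with any finite number
of generators. The {\it body} of an expression is obtained by setting the
generators to zero. We write $t=t_3$, $y=t_{-1}$, a prime for $\pa_x$, and
$u_\pm=u_1\pm u_3$, with the same notation for the other fields. The $N=2$
super mKdV equations of \cite{agyz} are
\begin{equation}\label{mkdv}
\begin{split}
4\pa_t\psi_\pm&=\psi_\pm'''-\tfrac32(u_+^2+u_-^2)\psi_\pm'-3u_\pm u_\pm'\psi_\pm,\\
4\pa_tu_\pm&=\left[u_\pm''-2(u_1^3\pm u_3^3)+3u_\mp\psi_\mp\psi_\pm'\right]'.
\end{split}
\end{equation}
With $u_i=-\phi_i'$, the $N=2$ super sinh-Gordon equations are
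\begin{equation}\label{sg}
\begin{split}
\pa_y\phi_\pm'&=4\sinh\phi_\pm\cosh\phi_\mp-2\psi_\pm\bar\psi_\pm\sinh\phi_\mp,\\
\pa_y\psi_\pm&=-2\bar\psi_\mp\cosh\phi_\pm,\qquad
\bar\psi_\pm'=-2\psi_\mp\cosh\phi_\pm .
\end{split}
\end{equation}
In \cite{agyz} the fermion bilinear in (\ref{sg}) has coefficient $4$. That
form follows on dividing all fermions by $\sqrt2$. The factor is invisible
with one Grassmann parameter, and (\ref{sg}) is the normalization in which the
same fields solve both systems.

We first bring these equations to matrix form. Call a smooth function on a
half line $x<x_0$, or on the whole line, {\it decaying} if it and its
derivatives vanish exponentially as $x\to-\infty$, locally uniformly in the
times. Let $Q$ be a decaying $2\times2$ matrix with even diagonal and odd
off-diagonal entries. Define $g_\pm$ by
\[
g_\pm'=\pm Qg_\pm,\qquad g_\pm\to1\quad(x\to-\infty).
\]
The bodies of $g_\pm$ are diagonal and invertible, so we can write
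\[
g_\pm=\ell(\nu_\pm)\begin{pmatrix}A_\pm&0\\0&B_\pm\end{pmatrix}
\begin{pmatrix}1&\mu_\pm\\0&1\end{pmatrix},\qquad
\ell(\nu)=\begin{pmatrix}1&0\\ \nu&1\end{pmatrix}.
\]
Put $\bar Q=\int_{-\infty}^x(g_-^{-1}g_+-g_+^{-1}g_-)$ and define decaying
fields by
\begin{equation}\label{map}
\begin{aligned}
e^{2\phi_1}&=A_-/A_+,&\quad \psi_+&=Q_{12},&\quad \bar\psi_+&=\bar Q_{21},\\
e^{2\phi_3}&=B_-/B_+,& \psi_-&=\nu_--\nu_+,& \bar\psi_-&=\mu_--\mu_+ .
\end{aligned}
\end{equation}
We claim that {\it decaying solutions of {\rm(\ref{mkdv})} and of
{\rm(\ref{sg})} correspond one to one to decaying solutions of}
\begin{equation}\label{mat}
4\pa_tQ=Q'''-3(Q^2Q'+Q'Q^2)\qquad\text{\it and of}\qquad \pa_yQ=h-h^{-1},
\end{equation}
{\it respectively, where $h=g_+g_-^{-1}$.}

A variation $\delta g=Zg$ changes the factors of $g$ by
\begin{equation}\label{var}
\begin{aligned}
\delta\nu&=Z_{21}-\nu\str Z,&\qquad \delta\ln A&=Z_{11}+Z_{12}\nu,\\
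\delta\mu&=Z_{12}B/A,& \delta\ln B&=Z_{22}+Z_{12}\nu,
\end{aligned}
\end{equation}
where $\str Z=Z_{11}-Z_{22}$. A variation $\delta g=gZ$ gives
$\delta\nu=Z_{21}B/A$. Abbreviate $\psi=\psi_+$ and $\nu_\pm=\sigma\pm\beta$,
so that $\beta=-\psi_-/2$, and let $\hat Z=\ell(-\sigma)Z\ell(\sigma)$. On the
right of (\ref{var}) we may replace $Z,\nu_\pm$ by $\hat Z,\pm\beta$. Taking
$\delta=\pa_x$ we find
\begin{equation}\label{hat}
\hat Q=\begin{pmatrix}u_1&\psi\\ \beta'&u_3\end{pmatrix},\quad
\sigma'=-u_-\beta,\quad \frac{A_\pm}{B_\pm}=e^{\mp\phi_-},\quad
\frac{A_\pm}{B_\mp}=e^{\mp\phi_+}.
\end{equation}
The first two relations reconstruct $Q$ from arbitrary decaying
$u_\pm,\psi_\pm$. Hence $Q\mapsto(u_\pm,\psi_\pm)$ is a bijection. Moreover
\[
\bar\psi_-'=-\psi\Big(\frac{B_+}{A_+}+\frac{B_-}{A_-}\Big),\qquad
\bar\psi_+'=2\beta\Big(\frac{A_+}{B_-}+\frac{A_-}{B_+}\Big),
\]
and these are the equations for $\bar\psi_\pm'$ in (\ref{sg}).

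The first equation in (\ref{mat}) is the compatibility condition of
$g_\pm'=\pm Qg_\pm$ with
\begin{equation}\label{gt}
4\pa_tg_\pm=(S\pm R)g_\pm,\qquad S=[Q,Q'],\quad R=Q''-2Q^3 .
\end{equation}
By the normalization at $-\infty$, it is equivalent to (\ref{gt}). With
$e_{21}$ the matrix unit, we have
$\widehat{Z'}=(\hat Z)'-u_-\beta\,(Z_{12}\,1+e_{21}\str Z)$. This gives
\[
\widehat{Q'}=\begin{pmatrix}u_1'+u_-\psi\beta&\psi'\\
\beta''-u_-^2\beta&u_3'+u_-\psi\beta\end{pmatrix},\qquad
\hat Q^2=\begin{pmatrix}u_1^2+\psi\beta'&u_+\psi\\
u_+\beta'&u_3^2-\psi\beta'\end{pmatrix}.
\]
It follows that $\str S=0$, $S_{12}=u_-\psi'-u_-'\psi$ and
\begin{align*}
\hat R_{11}&=u_1''-2u_1^3+(u_-\psi\beta)'+u_-\psi'\beta-2(2u_1+u_3)\psi\beta',\\
\hat R_{22}&=u_3''-2u_3^3+(u_-\psi\beta)'+u_-\psi'\beta+2(u_1+2u_3)\psi\beta',\\
\hat R_{21}&=\beta'''-\tfrac32(u_+^2+u_-^2)\beta'-3u_-u_-'\beta .
\end{align*}
From (\ref{var}) and (\ref{gt}) we now get $4\pa_t\beta=\hat R_{21}$ and
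\begin{align*}
-4\pa_t\phi_-&=\hat R_{11}-\hat R_{22}=u_-''-2(u_1^3-u_3^3)-6u_+\psi\beta',\\
-4\pa_t\phi_+&=\hat R_{11}+\hat R_{22}+2S_{12}\beta
=u_+''-2(u_1^3+u_3^3)+6u_-\psi'\beta .
\end{align*}
The $12$ entry of the matrix equation reads
$4\pa_t\psi=\psi'''-3(u_1^2+u_3^2)\psi'-3u_+u_+'\psi$. Together these are
(\ref{mkdv}).

The second equation in (\ref{mat}) gives
$(g_\pm^{-1}\pa_yg_\pm)'=\pm\bar Q'$, hence $\pa_yg_\pm=\pm g_\pm\bar Q$.
Thus $\pa_y\nu_\pm=\pm e^{\pm\phi_-}\bar\psi_+$, that is,
\[
\pa_y\psi_-=-2\bar\psi_+\cosh\phi_-,\qquad\pa_y\sigma=\bar\psi_+\sinh\phi_- .
\]
By (\ref{map}) and (\ref{hat}),
\begin{equation}\label{h}
\hat h^{\pm1}=\ell(\pm\beta)\begin{pmatrix}e^{\mp2\phi_1}&\mp e^{\mp\phi_+}\bar\psi_-\\
0&e^{\mp2\phi_3}\end{pmatrix}\ell(\pm\beta).
\end{equation}
The $12$ entry yields $\pa_y\psi_+=-2\bar\psi_-\cosh\phi_+$. Since
$u_1=Q_{11}+\psi\sigma$ and $u_3=Q_{22}+\psi\sigma$, the diagonal entries yield
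\begin{align*}
\pa_yu_1&=-2\sinh2\phi_1+\psi_-\bar\psi_-\sinh\phi_++\psi_+\bar\psi_+\sinh\phi_-,\\
\pa_yu_3&=-2\sinh2\phi_3-\psi_-\bar\psi_-\sinh\phi_++\psi_+\bar\psi_+\sinh\phi_- .
\end{align*}
This completes (\ref{sg}). Both computations use the time derivative of $Q$ at
one instant only. They show that the bijection carries the vector fields
(\ref{mat}) to those of (\ref{mkdv}) and (\ref{sg}). The converse follows by
the chain rule applied to the explicit inverse (\ref{hat}), and the claim is
proved.

We now introduce the data of a solution with $n=n_1+n_3$ solitons. Let $K$ be
an even supermatrix of format $(n_1|n_3)$ whose body has its spectrum in
$\re\l>0$. Let $b$ be a column and $c$ a row, each with $n_1$ even entries
followed by $n_3$ odd ones. Let the column $\tb$ and the row $\tc$ have the
opposite parities. Matrices are multiplied in the ordinary way. Define $N_\pm$
by
\begin{equation}\label{N}
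N_++N_-=bc,\qquad KN_+-N_-K=\tb\tc .
\end{equation}
They exist and are unique, since (\ref{N}) reduces to the Sylvester equation
\[
KN_-+N_-K=\cB\cC,\qquad \cB=(Kb,\ \tb),\quad
\cC=\begin{pmatrix}c\\-\tc\end{pmatrix}.
\]
Finally let $\xi(\l)=\l x+\l^3t+\l^{-1}y$, $E=e^{2\xi(K)}$ and $X_\pm=EN_\pm$.

\medskip\noindent
{\bf (I)} {\it Wherever $1-X_-^2$ is invertible, the fields}
\begin{equation}\label{sol}
\begin{gathered}
\phi_\pm=\ln\frac{\Ber(1-X_\pm)}{\Ber(1+X_\pm)},\\
\begin{aligned}
\psi_+&=2c\,(1-X_-^2)^{-1}E\tb,&\qquad
\bar\psi_+&=-2\tc\,K^{-1}(1-X_-^2)^{-1}Eb,\\
\psi_-&=2\tc\,(1-X_+^2)^{-1}Eb,&
\bar\psi_-&=-2c\,(1-X_+^2)^{-1}K^{-1}E\tb
\end{aligned}
\end{gathered}
\end{equation}
{\it solve both {\rm(\ref{mkdv})} and {\rm(\ref{sg})}.}

\medskip
Here $\Ber$ is the Berezinian. The diagonal blocks of the body of $X_+$ are
similar, up to sign, to those of $X_-$. So $1-X_+^2$ is invertible as well.

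To prove (I), put $\rho(\l)=\cC(\l+K)^{-1}\cB$. Consider pairs
$W_\pm=M_\pm e^{\xi(\l)}$, with $2\times2$ supermatrices $M_\pm$ rational in
$\l$, such that
\begin{equation}\label{rh}
W_\pm(\l)\mp W_\pm(-\l)\rho(\l)\quad\text{is holomorphic for }\re\l<0 .
\end{equation}
Suppose that $M_\pm$ is finite at infinity and has poles only in $\re\l<0$.
Then (\ref{rh}) says that $M_\pm-M_\pm(\infty)$ is the polar part, in that
half plane, of $\pm M_\pm(-\l)\cC(\l+K)^{-1}E\cB$. Explicitly,
\begin{equation}\label{M}
M_\pm=M_\pm(\infty)\pm w_\pm(\l+K)^{-1}E\cB,\quad
w_\pm=\oint\frac{dz}{2\pi i}M_\pm(-z)\,\cC(z+K)^{-1},
\end{equation}
where the contour lies in $\re z<0$ and surrounds the spectrum of $-K$. Insert
the first formula in the second and use $E\cB\cC=(K-z)X_-+X_-(z+K)$. The second
formula becomes
\begin{equation}\label{w}
w_\pm(1\mp X_-)=M_\pm(\infty)\,\cC .
\end{equation}
Hence there is exactly one such pair with $M_\pm(\infty)=1$, and only the zero
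pair has $M_\pm(\infty)=0$.

Take the normalized pair and set
\begin{equation}\label{Qg}
\begin{split}
Q&=\lim_{\l\to\infty}\l(M_+-M_-)=2\cC(1-X_-^2)^{-1}E\cB,\\
g_\pm&=M_\pm(0)=1\pm\cC(1\mp X_-)^{-1}K^{-1}E\cB .
\end{split}
\end{equation}
Condition (\ref{rh}) is preserved by derivatives in $x,t,y$, by left factors
independent of $\l$, and by $(W_+,W_-)\mapsto\l^{\pm1}(W_-,W_+)$. With
$U_\pm=Q^2\pm Q'$ it follows that
\begin{equation}\label{lax}
\begin{gathered}
W_\pm'=\l W_\mp\pm QW_\pm,\qquad \pa_yW_\pm=\l^{-1}h^{\pm1}W_\mp,\\
\pa_tW_\pm=(\l^2-\tfrac12U_\pm)W_\pm'+\tfrac14U_\pm'W_\pm .
\end{gathered}
\end{equation}
Indeed, in each case the difference of the two sides satisfies (\ref{rh}), and
its rational factor is regular in $\re\l\ge0$ and vanishes at infinity. For the
first two equations this is the definition of $Q$ and $h$. For the third, the
first gives $M_\pm''+2\l M_\pm'=U_\pm M_\pm$, which reduces the factor to
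$\pa_tM_\pm+\frac34U_\pm M_\pm'-\frac14M_\pm'''$.

The compatibility conditions of (\ref{lax}) are exactly (\ref{mat}). Also $Q$
is decaying, $g_\pm'=\pm Qg_\pm$ and $g_\pm\to1$. So (\ref{map}) gives a
solution for large negative $x$, and by analytic continuation wherever it is
defined.

It remains to evaluate (\ref{map}). We use
\[
1\mp X_-\pm Ebc=1\pm X_+,\qquad
1\mp X_-\pm K^{-1}E\cB\cC=K^{-1}(1\pm X_-)K,
\]
together with $\Ber(1+YZ)=\Ber(1+ZY)$. Then (\ref{Qg}) gives
\begin{align*}
A_\pm&=\frac{\Ber(1\pm X_+)}{\Ber(1\mp X_-)},&
\nu_\pm&=\mp\tc\,(1\pm X_+)^{-1}Eb,\\
\frac{A_\pm}{B_\pm}=\Ber g_\pm&=\frac{\Ber(1\pm X_-)}{\Ber(1\mp X_-)},&
\mu_\pm&=\pm c\,(1\pm X_+)^{-1}K^{-1}E\tb .
\end{align*}
This accounts for all fields except $\bar\psi_+$. For that one, note that
\begin{align*}
\pa_yg_+&=2\cC(1-X_-)^{-1}K^{-1}(1-X_-)^{-1}K^{-1}E\cB,\\
g_+\cC K^{-1}&=\cC(1-X_-)^{-1}K^{-1}(1+X_-).
\end{align*}
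Hence $\bar Q=g_+^{-1}\pa_yg_+=2\cC K^{-1}(1-X_-^2)^{-1}K^{-1}E\cB$, and (I) is
proved.

The result can also be written with the superfields $\chi_1=\psi_1+\theta u_1$
and $\chi_3=\psi_3-\theta u_3$ of \cite{agyz} and $D=\pa_\theta+\theta\pa_x$.
Put ${\cal X}_-=X_--E\tb\theta c$ and ${\cal X}_+=X_++Eb\theta\tc$. Expanding
in $\theta$ shows that there are four tau functions:
\[
\chi_1\pm\chi_3=D\ln\frac{\Ber(1+{\cal X}_\mp)}{\Ber(1-{\cal X}_\mp)} .
\]

To make the parameters explicit, take $K={\rm diag}(k_1,\dots,k_n)$. Then
$E={\rm diag}(e^{\eta_j})$ with $\eta_j=2(k_jx+k_j^3t+k_j^{-1}y)$, and
\begin{equation}\label{cauchy}
(N_-)_{ij}=\frac{k_ib_ic_j-\tb_i\tc_j}{k_i+k_j},\qquad
(N_+)_{ij}=\frac{k_jb_ic_j+\tb_i\tc_j}{k_i+k_j}.
\end{equation}
With invertible even $f_j^\pm$ and odd $\zeta_j^\pm$ we write
\begin{equation}\label{par}
(b_j,\tb_j,c_j,\tc_j)=\begin{cases}
(f_j^+,\ k_j\zeta_j^+f_j^+,\ f_j^-,\ k_j\zeta_j^-f_j^-),& j\le n_1,\\
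(-k_j\zeta_j^-f_j^-,\ k_jf_j^-,\ \zeta_j^+f_j^+,\ f_j^+),& j>n_1.
\end{cases}
\end{equation}
The two lines are the two species. The solution depends on $f_j^\pm$ only
through $\alpha_j=\frac12f_j^+f_j^-$. The $2n$ parameters $\zeta_j^\pm$ are
unconstrained. We give two examples.

\begin{itemize}
\item {\it One soliton}

For the first species $N_\pm=\alpha(1\pm k\zeta^+\zeta^-)$, and
\[
u_1=\frac{4k\alpha e^\eta}{1-\alpha^2e^{2\eta}},\quad
u_3=\tfrac12\zeta^+\zeta^-u_1',\quad
\psi_\pm=\zeta^\pm u_1,\quad \bar\psi_\pm=-\frac{\zeta^\mp}{k}u_1 .
\]
For the second species $N_\pm=\pm\alpha(1\pm k\zeta^+\zeta^-)$, and the body of
the soliton lies in $u_3$. In both cases $\psi_\pm=\zeta^\pm u_\mp$.

\item {\it A single Grassmann parameter}

Let all $\zeta_j^\pm$ equal one odd constant $\epsilon$. Then the upper right
block of $N_-$ and the lower left block of $N_+$ vanish. The fields
$\phi_1,\phi_3$ become independent bosonic multi-solitons, and
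$\psi_\pm=\epsilon u_\mp$. For $n_1=n_3=1$ and $n_1=n_3=2$ these are the two
and four parameter solutions of \cite{agyz}, with $\epsilon=-\zeta_1/2k_1$ in
the notation used there.
\end{itemize}

We now discuss collisions. Let the $k_j$ be distinct positive numbers and let
the $\alpha_j$ have nonzero imaginary bodies. We shall see in (III) that the
solution is then regular. For two solitons $j,l$ put $s=1$ if they are of the
same species and $s=-1$ otherwise, and let
\[
r=\frac{k_j-k_l}{k_j+k_l},\qquad q=r^s,\qquad
\Delta^\pm=\zeta_j^\pm-\zeta_l^\pm,\qquad
\Omega=\zeta_l^+\zeta_j^-+\zeta_l^-\zeta_j^+ .
\]

\medskip\noindent
{\bf (II)} {\it As $t\to\mp\infty$ with $y$ fixed and $\eta_j$ bounded, the
fields $u_\pm,\psi_\pm$ tend to a one-soliton solution with the species and
wave number of soliton $j$. The parameters at $t=+\infty$ follow from those at
$t=-\infty$ by applying, once to each pair with $k_j>k_l$, the map}
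\begin{equation}\label{yb}
\begin{aligned}
\zeta_j^\pm&\mapsto\zeta_l^\pm+q\Delta^\pm,&\qquad
\alpha_j&\mapsto\alpha_j\,r^{-1-s}\,e^{-k_j(1-q)\Omega},\\
\zeta_l^\pm&\mapsto\zeta_j^\pm+q\Delta^\pm,&
\alpha_l&\mapsto\alpha_l\,r^{1+s}\,e^{k_l(1+q)\Omega}.
\end{aligned}
\end{equation}
{\it The pairs may be taken in any order that reverses the row of solitons by
exchanges of neighbours. In particular {\rm(\ref{yb})} satisfies the
Yang--Baxter equation. At fixed $t$ the same map leads from $y=+\infty$ to
$y=-\infty$.}

\medskip
Solitons of different species, which ignore each other in the bosonic theory,
therefore exchange fermions and acquire nilpotent phase shifts. Neither effect
occurs for the solutions of \cite{agyz}, where $\Delta^\pm=0$ and $\Omega=0$.

To prove (II), observe that an index with $e^{\eta_l}\to0$ drops out of
(\ref{sol}). Suppose instead that $e^{\eta_l}\to\infty$ for $l$ in a set $I$,
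and let $\bar I$ be its complement. The blocks $(N_\pm)_{II}$ are invertible,
because their bodies consist of Cauchy matrices with invertible diagonal
factors. List the indices in $\bar I$ first and put
\[
L_\pm=\big(1,\ -(N_\pm)_{\bar II}(N_\pm)_{II}^{-1}\big),\qquad
P_\pm=\begin{pmatrix}1\\-(N_\pm)_{II}^{-1}(N_\pm)_{I\bar I}\end{pmatrix}.
\]
In (\ref{sol}) write $2(1-X^2)^{-1}E=(E^{-1}-N)^{-1}+(E^{-1}+N)^{-1}$ and
$e^{\phi}=\Ber(E^{-1}-N)/\Ber(E^{-1}+N)$. These expressions are analytic at
$e^{-\eta_l}=0$, $l\in I$. By block elimination, $\psi_\pm$ and
$(-1)^{|I|}e^{\phi_\pm}$ converge with their derivatives to the same
expressions for the data
\[
N_\pm^*=L_\pm N_\pm P_\pm,\quad b^*=L_+b,\quad \tc^*=\tc P_+,\quad
\tb^*=L_-\tb,\quad c^*=cP_- .
\]
The $I$ columns of $L_\pm N_\pm$ and the $I$ rows of $N_\pm P_\pm$ vanish. With
$K^*=K_{\bar I\bar I}$ we therefore have
\begin{align*}
b^*c^*&=L_+(N_++N_-)P_-=N_+^*+N_-^*,\\
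\tb^*\tc^*&=L_-(KN_+-N_-K)P_+=K^*N_+^*-N_-^*K^* .
\end{align*}
So the new data again satisfy (\ref{N}). As always in Gaussian elimination, the
indices of $I$ can be removed one at a time, in any order.

Consider the effect on soliton $j$ of removing one index $l$. Abbreviate
$k=k_j$, $m=k_l$, $\omega^\pm=\zeta_l^\pm$ and $p=1-r$. For $s=1$, substitution
of (\ref{cauchy}) and (\ref{par}) gives
\begin{align*}
(f_j^\pm)^*&=f_j^\pm\left[r(1-2m\omega^\pm\omega^\mp)-pk\Delta^\pm\omega^\mp\right],\\
(\zeta_j^\pm f_j^\pm)^*&=f_j^\pm\left[r\omega^\pm+\Delta^\pm(1-pm\omega^\pm\omega^\mp)\right].
\end{align*}
For $s=-1$ it gives
\begin{align*}
(f_j^\pm)^*&=f_j^\pm\left[1+2m\omega^\pm\omega^\mp+pk\Delta^\pm\omega^\mp\right],\\
(\zeta_j^\pm f_j^\pm)^*&=f_j^\pm\left[\omega^\pm+\Delta^\pm(r-pm\omega^\pm\omega^\mp)\right].
\end{align*}
In the quotients the cubic terms cancel, because $p(k+m)=2m$ and
$p(k-m)=2mr$. The result is
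\begin{equation}\label{one}
(\zeta_j^\pm)^*=\zeta_l^\pm+q^{-1}\Delta^\pm,\qquad
\alpha_j^*=\alpha_j\,r^{1+s}\,e^{k_j(q^{-1}-1)\Omega}.
\end{equation}

Given any ordering of the solitons, assign to each one the parameters obtained
by removing all its predecessors. At fixed $\eta_j$ and $y$ we have
$\eta_l=2k_l(k_l^2-k_j^2)t+{\rm const}$. Hence $t=-\infty$ corresponds to the
ordering by increasing $k$, and $t=+\infty$ to the reverse ordering. For $y$
the roles are interchanged. An exchange of neighbours $(l,j)\to(j,l)$ affects
only these two solitons. It undoes (\ref{one}) for $j$ and then applies
(\ref{one}) to $l$, with $r,q,\Delta^\pm,\Omega$ reversed in sign. Since
(\ref{one}) divides $\Delta^\pm$ and $\Omega$ by $q$, the composite is
(\ref{yb}). This proves (II).

We next show that (\ref{sol}) misses no solitons. Let $\tau$ denote $t$ for
(\ref{mkdv}) and $y$ for (\ref{sg}), the other time being set to zero. Call a
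smooth solution on the $(x,\tau)$ plane {\it localized} if the bodies of
$u_\pm$ are bounded and if, for some $\varepsilon>0$, each of $u_\pm,\psi_\pm$
and of their derivatives is
\begin{equation}\label{loc}
O\big(e^{\kappa|\tau|-\varepsilon|x|}\big)\quad\text{for some }\kappa .
\end{equation}
For (\ref{sg}) we also require vacuum boundary values: $\phi_\pm\to0$ at
$x=-\infty$, $e^{2\phi_1},e^{2\phi_3}\to1$ at $x=+\infty$, and
$\bar\psi_\pm\to0$ at both ends.

Call the data {\it minimal} if the bodies of $\rho_{11}$ and $\rho_{22}$ are
rational functions of degrees exactly $n_1$ and $n_3$. By Kalman's criterion
\cite{kal}, this means that two square matrices have invertible bodies. They
are ${\cal R}=(Kb,\dots,K^{n_1}b,\tb,\dots,K^{n_3-1}\tb)$ and the matrix
${\cal O}$ with rows $c,\dots,cK^{n_1-1},\tc,\dots,\tc K^{n_3-1}$.

\medskip\noindent
{\bf (III)} {\it Every localized solution of {\rm(\ref{mkdv})} or of
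{\rm(\ref{sg})} is given on the whole plane by {\rm(\ref{sol})} with minimal
data. The numbers $n_1,n_3$ are unique, and the data are unique up to a change
of basis in $GL(n_1|n_3)$.

Conversely, minimal data give a localized solution whenever the bodies of
$K,c,\tc$ are real and those of $b,\tb$ are imaginary.}

\medskip
The last condition selects the sine-Gordon and focusing mKdV real forms. If the
body of $K$ has distinct eigenvalues, its spectral projections diagonalize $K$,
and minimal data take the form (\ref{par}). The $2n$ even parameters
$k_j,\alpha_j$ and the $2n$ odd parameters $\zeta_j^\pm$ are then a complete set
of invariants, up to relabelling within a species. Complex conjugate
eigenvalues give breathers, and Jordan blocks give multiple poles. The proof
has five steps.

\begin{itemize}
\item {\it Absence of reflection}

Let $Q$ correspond to a localized solution by (\ref{hat}). It obeys
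(\ref{loc}). For (\ref{sg}) we also have $h\to1$ at both ends, by (\ref{h}).
Define $M_\pm=F\pm G$ by
\[
F(x)=1+\int_{-\infty}^xQG\,dz,\qquad
G(x)=\int_{-\infty}^xe^{-2\l(x-z)}QF\,dz .
\]
The Neumann series is holomorphic for $\re\l>-\varepsilon/2$, and
$(F,G)\to(1,0)$ as $\l\to\infty$ in $\re\l\ge0$. The functions
$W_\pm=M_\pm e^\xi$ solve the $x$ equation in (\ref{lax}). They also solve the
$\tau$ equation. Indeed, for imaginary $\l\ne0$ the difference of its two sides
solves the $x$ equation and vanishes at $-\infty$.

For $|\re\l|<\varepsilon/2$ put
$J(\l,\tau)=\lim_{x\to+\infty}e^{2\l x}G=\int_{\mathbb R}e^{2\l z}QF\,dz$. The
$\tau$ equation at $x=+\infty$ gives
\begin{equation}\label{J}
J(\l,\tau)=e^{-2\l^a\tau}J(\l,0),
\end{equation}
with $a=3$ for (\ref{mkdv}) and $a=-1$ for (\ref{sg}).

The body of $Q$ is bounded and obeys (\ref{loc}), so its $L^1$ norm in $x$ is
$O(1+|\tau|)$. The nilpotent part of $Q$ occurs a bounded number of times in
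any nonzero term of the Neumann series. Hence $F$ and $J$ are
$O(e^{\kappa_1|\tau|})$, uniformly in the strip $0<\re\l<\varepsilon/4$. This
strip contains an open set on which $2|\re\l^a|>\kappa_1$. It lies at large
${\rm Im}\,\l$ for $a=3$ and near $0$ for $a=-1$. There (\ref{J}) forces $J=0$,
and so $J$ vanishes identically.

Let $(\tilde F,\tilde G)$ solve the same integral equations with lower limit
$+\infty$, and let $T(\l)=\lim_{x\to-\infty}\tilde F$. These functions are
holomorphic for $\re\l<\varepsilon/2$. They tend to $(1,0)$ and $1$ as
$\l\to\infty$ in $\re\l\le0$. Since $J=0$, for $|\re\l|<\varepsilon/2$ we have
$(F,G)=(\tilde F,\tilde G)\,F|_{x=+\infty}$. Letting $x\to-\infty$ shows that
$T$ is invertible there and
\begin{equation}\label{T}
F=\tilde FT^{-1},\qquad G=\tilde GT^{-1}.
\end{equation}
Thus $M_\pm$ are rational, equal $1$ at infinity, and have poles only in
$\re\l<0$.

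\item {\it Construction of $\rho$}

Take $\tau=0$. Uniformly in $\re\l\le0$ we have
$M_\pm(-\l)=1+O(e^{\varepsilon x})$, so these matrices are invertible for all
$x$ up to some $x_0$. For such $x$ put
\[
H=\sum_\pm M_\pm(-\l)^{-1}M_\pm(\l),\qquad Y=M_+(-\l)^{-1}M_-(-\l).
\]
The $x$ equation gives $H'=\l(Y+Y^{-1}-2)H$, and $H\to2$ at $x=-\infty$ for
imaginary $\l$. The coefficient is integrable on $(-\infty,x_0]$, holomorphic
for $\re\l<0$ and continuous up to the axis. Hence the rational function $H$
has no poles in $\re\l<0$.

Let $\rho$ be the polar part in $\re\l<0$ of $W_+(-\l)^{-1}W_+(\l)$ at $x_0$.
The polar part of $W_-(-\l)^{-1}W_-(\l)$ is then $-\rho$. So (\ref{rh}) holds
at the point $(x_0,0)$. The expression in (\ref{rh}) solves the $x$ and $\tau$
equations (\ref{lax}), whose coefficients are holomorphic for $\l\ne0$. Hence
(\ref{rh}) holds on the whole plane.

\item {\it Construction of minimal data}

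Keep $\tau=0$. Let the diagonal entries of the body of $T$ have $n_1$ and $n_3$
zeros in $\re\l<0$, counted with multiplicity. Let $\Sigma(\l)$ be the
$n\times2$ matrix with rows $(\l^j,0)$, $0\le j<n_1$, and $(0,\l^j)$,
$0\le j<n_3$. Every row holomorphic in $\re\l<0$ can be written uniquely as
$vT+\gamma\Sigma$, with $v$ holomorphic and $\gamma$ constant. For the bodies
this is division with remainder. The general case follows by induction on the
Grassmann degree, and parities are respected.

By (\ref{T}) and (\ref{rh}) at $x_0$, $\rho T$ is holomorphic in $\re\l<0$. We
may therefore define $K$ and $\cC$ by
\[
\l\Sigma=VT-K\Sigma,\qquad \rho T=V_0T+\cC\Sigma .
\]
The body of $-K$ consists of two companion matrices whose eigenvalues are the
zeros just counted. We obtain $\rho=V_0+\cC(\l+K)^{-1}V$. Taking polar parts,
\[
\rho=\cC(\l+K)^{-1}\cB,\qquad \cB=\oint\frac{dz}{2\pi i}(z+K)^{-1}V(z).
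\]
The bodies of $\tilde F_{ii}$ and $\tilde G_{ii}$ form a nonzero solution of a
linear system, so they have no common zero. By (\ref{T}) and (\ref{rh}), the
body of $\rho_{ii}$ has a pole of full order at each zero of the body of
$T_{ii}$. The data are thus minimal.

Now (\ref{M}) and (\ref{w}) hold everywhere, with smooth $w_\pm$. Let $d$ be
the determinant of a diagonal block of the body of $1\mp X_-$. By (\ref{w}),
$d'/d$ is the body of the corresponding entry $\mp(w_\pm E\cB)_{ii}$, which is
smooth. Since $d\to1$ at $-\infty$, it never vanishes. So $Q$ is given by
(\ref{Qg}), and the solution by (\ref{sol}), on the whole plane.

\item {\it Uniqueness}

For any data representing the solution, the normalized pair (\ref{M}) solves
the $x$ equation and has $M_\pm\to1$ at $-\infty$. It is therefore the pair of
the first step. Since $W_+(-\l)$ is invertible at $x_0$, (\ref{rh}) determines
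$\rho$. For minimal data $\rho$ determines $n_1$, $n_3$ and all $\cC K^j\cB$.
It thus determines ${\cal OR}$, ${\cal O}K{\cal R}$, ${\cal O}\cB$ and
$\cC{\cal R}$. Two minimal sets of data are then related by the change of basis
${\cal O}_2^{-1}{\cal O}_1={\cal R}_2{\cal R}_1^{-1}$.

\item {\it Regularity and decay}

For the converse, write $X_-=\int_0^\infty e^{-Kz}E\cB\cC e^{-Kz}dz$. The
nonzero eigenvalues of a diagonal block of its body are those of an integral
operator on $L^2(0,\infty)$. The kernel of this operator is the body of
$(\cC e^{-K(z_1+z_2)}E\cB)_{ii}$. It is imaginary and symmetric, and by
minimality its rank equals the size of the block. So all eigenvalues of the
bodies of $X_\pm$ are imaginary and nonzero.

It follows that $N_\pm$ are invertible and that the determinants $d$ satisfy
$|d|\ge1$. The solution is therefore smooth, and each derivative of the fields
grows at most exponentially in $|x|+|\tau|$. This gives (\ref{loc}) inside any
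cone $|x|\le\kappa_2(1+|\tau|)$. To the left of a wide enough cone the fields
are convergent series in the entries of $E$. To its right they are convergent
series in the entries of $E^{-1}$. The series for $u_\pm,\psi_\pm,\bar\psi_\pm$
have no constant term, and $e^{\phi_\pm}\to(-1)^n$ at $+\infty$. This proves
(\ref{loc}) and the boundary conditions.

Finally, the body of $Q$ is imaginary. For imaginary $\l$ the bodies thus
satisfy $|F_{ii}|^2+|G_{ii}|^2=1$. The body of $G_{ii}$ is a proper rational
function with a fixed denominator, so the coefficients of its numerator are
bounded in $(x,\tau)$. Hence the body of $Q=\lim_{\l\to\infty}2\l G$ is
bounded. This completes the proof of (III).
\end{itemize}

As in \cite{agyz}, the super Miura transformation of \cite{ik} carries
(\ref{sol}) to solutions of the $N=2$ super KdV equation.

The collision law (II) was derived for distinct real wave numbers. Breathers,
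multiple poles and solitons of different species with equal wave numbers are
covered by (I) and (III), but we have not computed their collisions. It also
remains to be seen whether a change of variables like (\ref{map}) exists for
the $N=4$ hierarchy of \cite{hier}.

\end{document}
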